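\documentclass[11pt, reqno]{amsart}
\usepackage{amssymb, amsthm, amsmath}
\usepackage[mathscr]{eucal}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Surj}{Surj}
\DeclareMathOperator{\ce}{cr}
\DeclareMathOperator{\fl}{fl}
\DeclareMathOperator{\reg}{reg}
\DeclareMathOperator{\sgn}{sgn}
\newcommand{\FS}{\mathrm{FS}}
\newcommand{\FA}{\mathrm{FA}}
\newcommand{\FI}{\mathrm{FI}}
\newcommand{\op}{\mathrm{op}}
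\newcommand{\id}{\mathrm{id}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\PP}{\mathscr{P}}
\newcommand{\D}{\mathscr{D}}
\newcommand{\Sy}{\mathfrak{S}}

\title[The Krull filtration of $\FS^{\op}$-modules]{A torsion theoretic description of the Krull filtration of $\FS^{\op}$-modules and representations of the homeomorphism group of the Cantor set}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{Krull dimension, torsion theories, saturated modules, $\FS^{\op}$-modules, regularity, discrete representations}

\begin{document}

\begin{abstract}
We determine the Krull filtration of the category of finitely generated $\FS^{\op}$-modules over an arbitrary field, where $\FS$ is the category of finite sets and surjections. Its terms are the torsion classes of explicit families of linear sieves, and the Krull dimension of a module equals its exponential growth rate. We describe the saturated modules and show that the $d$-th layer is the category of finite length presheaves on pointed sets partitioned into $d+1$ blocks. As applications, we compute the Grothendieck group, prove that every finitely generated $\FS^{\op}$-module has finite regularity, and find the Krull filtration and the irreducible objects for discrete representations of the homeomorphism group of the Cantor set.
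\end{abstract}

\maketitle

\section{Introduction}

Let $\FS$ be the category of finite sets and surjections. Modules over $\FS^{\op}$ occur in the homology of Deligne--Mumford spaces \cite{To1}, in the Kazhdan--Lusztig theory of braid matroids \cite{PY}, and in the study of Lie algebras of vector fields \cite{SST}. Sam and Snowden \cite{SS2} proved that finitely generated $\FS^{\op}$-modules are noetherian and have rational Hilbert series, and they derived the Lannes--Schwartz artinian conjecture from the first fact. Tosteson \cite{To2} described their characters in characteristic $0$.

For several other categories of representation stability one knows the Krull filtration and its layers: see \cite{SS1, SS3} for $\FI$ and $\FI_d$ in characteristic $0$, \cite{Nag} for $\mathrm{VI}$ in non-describing characteristic, and \cite{GS} for $\mathrm{OI}$. The computation of Krull dimensions of such representation categories is one of the open problems at the end of \cite{SS2}. To our knowledge it has remained open for $\FS^{\op}$, even in characteristic $0$. The first goal of this paper is to solve it over every field.

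Our definition of torsion follows Di, Li and Liang \cite{DLL}. They call an element of a module torsion if a covering sieve annihilates it, and they identify the Serre quotient by torsion modules with the modules that are \emph{saturated}, that is, right perpendicular to torsion modules. We apply these notions to a sequence of families $J_d$ of linear sieves, built from the ideals of diagonals.

For a nonzero finitely generated $\FS^{\op}$-module $M$, define its \emph{growth rate}
\[
\gamma(M) = \limsup_{n \to \infty} \big(\dim M([n])\big)^{1/n},
\]
and put $\gamma(0) = -1$. Let $\T_d$ be the category of finitely generated modules that are torsion for $J_d$; see Definition \ref{def torsion}.

\begin{theorem}[Theorems \ref{torsion and growth} and \ref{krull}] \label{Theorem 1}
For a finitely generated $\FS^{\op}$-module $M$ and $d \geqslant 0$, the following are equivalent:
\begin{enumerate}
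\item $M$ has Krull dimension at most $d$;
\item $M$ lies in $\T_d$;
\item $\gamma(M) \leqslant d$.
\end{enumerate}
In particular, the projective module $k\Surj(-, [d])$ has Krull dimension $d$.
\end{theorem}

To describe the layers, let $\PP_d$ be the category of finite pointed sets with a partition into $d+1$ blocks, where a morphism is a pointed map pulling one partition back to the other. Write $\fl(\PP_d)$ for the category of presheaves of finite length on it. Summing over all partitions gives an exact functor $\omega$ from $\fl(\PP_d)$ to presheaves on finite pointed sets, which are equivalent to $\FS^{\op}$-modules by a theorem of Pirashvili.

\begin{theorem}[Proposition \ref{perpendicular} and Theorem \ref{layers}] \label{Theorem 2}
A module in $\T_d$ is $\T_{d-1}$-saturated if and only if it is isomorphic to $\omega N$ for some $N \in \fl(\PP_d)$. One has $\Ext^i(T, \omega N) = 0$ for all $T \in \T_{d-1}$ and $i \geqslant 0$, and $\omega$ induces an equivalence
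\[
\fl(\PP_d) \simeq \T_d / \T_{d-1}.
\]
\end{theorem}

It follows that the Grothendieck group of finitely generated $\FS^{\op}$-modules is free, with a basis indexed by irreducible representations of certain products of wreath products (Corollary \ref{grothendieck group}). We also obtain the counterpart for $\FS^{\op}$ of the finiteness of regularity of $\FI$-modules \cite{SS1, CE}.

\begin{theorem}[Theorem \ref{regularity}] \label{Theorem 3}
Every finitely generated $\FS^{\op}$-module has finite regularity. Equivalently, it has a projective resolution whose $i$-th term is generated in degrees at most $i + c$, for a constant $c$.
\end{theorem}

Our second goal concerns the group $G$ of homeomorphisms of the Cantor set, which is the automorphism group of the countable atomless Boolean algebra $B$. Its discrete representations are the sheaves for the atomic topology on nonempty finite sets and surjections. Let $\PP_d^{\circ}$ be the unpointed version of $\PP_d$, whose objects are finite sets partitioned into $d$ blocks.

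\begin{theorem}[Theorem \ref{cantor}] \label{Theorem 4}
Every finitely generated discrete $kG$-module has finite Krull dimension, and for $d \geqslant 1$ the layer of Krull dimension $d-1$ is equivalent to $\fl(\PP_d^{\circ})$. Moreover:
\begin{enumerate}
\item the irreducible discrete $kG$-modules are parameterized by the pairs $(n, V)$ with $n \geqslant 1$ and $V$ an irreducible $k\Sy_n$-module;
\item the permutation module $k[B^n]$ has Krull dimension $2^n - 1$.
\end{enumerate}
\end{theorem}

Yang, Boja\'nczyk and Klin \cite[Section 9]{YBK} name $B$ as a structure for which the finite length property of permutation modules is unknown. Statement (2) shows that it fails over every field, and measures the failure exactly.

\begin{remark}
The categories $\PP_d$, the functor $\omega$ and the form of Theorem \ref{Theorem 2} are modelled on the work of Djament \cite{Dja}. He conjectured a description of this kind for functors between vector spaces over a finite field, with subspaces in the role of our partitions, and proved an Ext vanishing theorem and a weak form of the conjecture. That work extends the simplicity theorem of Powell \cite{Pow}, whose difference functors suggested the operator in Proposition \ref{perpendicular}. We make no claim about those categories. The ingredient that completes the argument for finite sets is an Artin--Rees lemma, which we deduce in the classical way from the noetherianity of $\FI_n$-modules.
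\end{remark}

Section 2 collects the quoted results and introduces the diagonal ideals. Section 3 develops the torsion theories and compares them with growth. Theorem \ref{Theorem 2} is proved in Section 4, and the proof of Theorem \ref{Theorem 1} is completed in Section 5. Section 6 contains the proofs of Theorems \ref{Theorem 3} and \ref{Theorem 4}.

We fix a field $k$. A \emph{presheaf} is a contravariant functor to $k$-vector spaces, so an $\FS^{\op}$-module is a presheaf on $\FS$. We allow the empty set as an object of $\FS$, and write $[n] = \{1, \ldots, n\}$.

\section{Preliminaries}

In this section we recall the results that we quote, and prove three elementary lemmas.

\subsection{Serre quotients and Krull dimension}

Let $\A$ be an abelian category whose objects are noetherian, and let $\T$ be a Serre subcategory. An object $F$ is \emph{$\T$-saturated} if $\Hom(T, F) = 0 = \Ext^1(T, F)$ for all $T \in \T$. In this case the quotient functor induces isomorphisms
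\begin{equation} \label{saturated hom}
\Hom_{\A}(F', F) \cong \Hom_{\A/\T}(F', F)
\end{equation}
for all $F'$; see \cite[III.2]{Gab} or \cite[Section 2]{GL}.

The \emph{Krull filtration} of $\A$ is defined as follows: $\K_{-1} = 0$, and $\K_d$ consists of the objects having finite length in $\A/\K_{d-1}$. The \emph{Krull dimension} of $F$ is the least $d$ with $F \in \K_d$, and the quotients $\K_d/\K_{d-1}$ are the \emph{layers}.

\begin{lemma} \label{criterion}
Let $0 = \A_{-1} \subseteq \A_0 \subseteq \A_1 \subseteq \cdots$ be Serre subcategories with union $\A$. Say that $F$ has level $d$ if it lies in $\A_d$ but not in $\A_{d-1}$. Suppose that:
\begin{enumerate}
\item every object of $\A_d/\A_{d-1}$ has finite length;
\item every object of level $d \geqslant 1$ has a quotient of level $d-1$.
\end{enumerate}
Then $\K_d = \A_d$ for all $d$.
\end{lemma}

\begin{proof}
Assume inductively that $\K_{d-1} = \A_{d-1}$. Then $\A_d \subseteq \K_d$ by (1). If $F \notin \A_d$, then by (2) it has a quotient $F_0$ of level $d+1$. Again by (2), there is $F_1 \subseteq F_0$ with $F_0/F_1$ of level $d$. Since $\A_d$ is closed under extensions, $F_1$ has level $d+1$. Repeating this step gives an infinite descending chain with no factor in $\A_{d-1}$, so $F \notin \K_d$.
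\end{proof}

\subsection{Surjections and pointed sets}

Let $\Gamma$ be the category of finite pointed sets and pointed maps. For $X \in \Gamma$ put $X^{\circ} = X \setminus \{\ast\}$ and $P_X = k\Hom_{\Gamma}(-, X)$. For a finite set $Z$, let $Z_+$ be $Z$ with a base point added, and for $z \in Z$ let $r_z: Z_+ \to (Z \setminus z)_+$ send $z$ to $\ast$ and fix the other elements. The \emph{cross effect} of a presheaf $F$ on $\Gamma$ is the $\FS^{\op}$-module
\[
(\ce F)(Z) = F(Z_+) \Big/ \sum_{z \in Z} r_z^{\ast} F((Z \setminus z)_+).
\]

\begin{theorem} \label{quoted}
The following statements hold.
\begin{enumerate}
\item {\rm (\cite{Pir})} The functor $\ce$ is an equivalence from presheaves on $\Gamma$ to $\FS^{\op}$-modules, and $F(Z_+) \cong \bigoplus_{U \subseteq Z} (\ce F)(U)$.
\item {\rm (\cite[Section 8]{SS2})} Finitely generated $\FS^{\op}$-modules are noetherian.
\end{enumerate}
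\end{theorem}

From now on a \emph{module} means a presheaf on $\Gamma$, and we identify modules with $\FS^{\op}$-modules through $\ce$. Directly from the definition,
\begin{equation} \label{projectives}
\ce P_X = k\Map(-, X^{\circ}) = \bigoplus_{U \subseteq X^{\circ}} k\Surj(-, U).
\end{equation}
For a finitely generated module $F$ we write $\gamma(F) = \gamma(\ce F)$.

\begin{lemma} \label{growth shift}
One has $\limsup_n (\dim F([n]_+))^{1/n} = \gamma(F) + 1$. The finitely generated modules with $\gamma \leqslant d$ form a Serre subcategory.
\end{lemma}

\begin{proof}
We may assume $F \neq 0$. Let $f(t)$ and $h(t)$ be the generating functions of $\dim F([n]_+)$ and $\dim (\ce F)([n])$. By Theorem \ref{quoted}(1), $f(t) = (1-t)^{-1} h(t/(1-t))$. All coefficients are nonnegative. Hence $f$ diverges at $1$, and it converges at $t \in (0,1)$ exactly when $h$ converges at $t/(1-t)$. Comparing radii of convergence gives the formula. The second statement holds because dimension is additive.
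\end{proof}

\subsection{Diagonal ideals}

For a finite dimensional vector space $W$, the spaces $W^{\otimes Z}$, with $Z$ a finite set, form a twisted commutative algebra $T(W)$ under the products $W^{\otimes Z} \otimes W^{\otimes Z'} \to W^{\otimes (Z \sqcup Z')}$. An \emph{ideal} is a family of subspaces $I(Z) \subseteq W^{\otimes Z}$ stable under bijections and under multiplication by $T(W)$. The product of two ideals is
\[
(II')(Z) = \sum_{Z = Z' \sqcup Z''} I(Z') \otimes I'(Z'').
\]
This product is commutative, associative and distributive over sums. Ideals of $T(k^n)$ are the submodules of the free $\FI_n$-module generated in degree $0$. Therefore \emph{every ideal of $T(W)$ is finitely generated}, by \cite[Section 7]{SS2}.

\begin{lemma} \label{artin rees}
Let $I_1, \ldots, I_r$ be ideals of $T(W)$, each generated by a subspace of $W$. Then $I_1^m \cap \cdots \cap I_r^m \subseteq I_1 \cdots I_r$ for $m \gg 0$.
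\end{lemma}

\begin{proof}
By induction on $r$, it suffices to show that $I^m \cap K \subseteq IK$ for $m \gg 0$, where $K$ is any ideal and $I$ is generated by $U \subseteq W$. The Rees algebra $\bigoplus_m I^m t^m$ is a quotient of $T(W \oplus Ut)$. So its ideal $\bigoplus_m (I^m \cap K) t^m$ is generated in $t$-degrees at most $m_0$, for some $m_0$. For $m > m_0$ we get
\[
I^m \cap K = \sum_{j \leqslant m_0} I^{m-j}(I^j \cap K) \subseteq IK. \qedhere
\]
\end{proof}

For $X \in \Gamma$, let $kX$ have basis $e_x$ for $x \in X$, including $x = \ast$. Identifying a pointed map $g: Y \to X$ with $\bigotimes_{y \in Y^{\circ}} e_{g(y)}$, we have $P_X(Y) = (kX)^{\otimes Y^{\circ}}$. Thus $P_X$ is both a module and the algebra $T(kX)$. A pointed map $g: Y \to X$ induces a homomorphism $g_{\ast}: P_Y \to P_X$ for both structures.

If two ideals of $P_X$ are submodules, so is their product. Indeed, the pullback of $w' \otimes w''$ along a pointed map is the product of a pullback of $w'$, a pullback of $w''$, and some factors $e_{\ast}$.

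Let $\pi$ be a partition of $X$. Its \emph{base block} is the block containing $\ast$, and its \emph{rank} $|\pi|$ is the number of other blocks. For $g: Y \to X$, the nonempty preimages of the blocks form a partition $g^{-1}\pi$ with $|g^{-1}\pi| \leqslant |\pi|$. Equality holds exactly when the image of $g$ meets every block. We write $\pi \vee \rho$ for the finest common coarsening of two partitions.

\begin{definition}
The \emph{diagonal ideal} $I_{\pi}$ is the kernel of $P_X \to P_{X/\pi}$.
\end{definition}

It is a submodule, and as an ideal it is generated by the differences $e_x - e_y$ with $x$ and $y$ in the same block. Consequently,
\begin{equation} \label{ideal rules}
I_{\pi} + I_{\rho} = I_{\pi \vee \rho}, \qquad g_{\ast}(I_{g^{-1}\pi}) \subseteq I_{\pi}.
\end{equation}
The space $I_{\pi}^m(Y)$ is spanned by the elements
\begin{equation} \label{cube}
\bigotimes_{z \in Z} (e_{x_z} - e_{x'_z}) \otimes \bigotimes_{z \in Y^{\circ} \setminus Z} e_{x_z},
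\end{equation}
where $Z \subseteq Y^{\circ}$ has $m$ elements and $x_z, x'_z$ lie in the same block. Such an element is an alternating sum of $2^m$ maps $Y \to X$, all of which pull $\pi$ back to the same partition.

\section{$d$-torsion theory}

In this section we define the torsion classes and prove that they are detected by growth.

\subsection{$d$-torsion modules}

An element $v \in F(X)$ of a module determines a homomorphism $P_X \to F$, written $w \mapsto v \cdot w$, with $v \cdot g = g^{\ast} v$. A submodule of $P_X$ is a linear sieve on $X$ (compare \cite{Low}). We say that it \emph{kills} $v$ if it lies in the kernel of this homomorphism.

\begin{definition} \label{def torsion}
For $d \geqslant -1$, let $J_d(X)$ be the set of submodules of $P_X$ containing a finite product $I_{\pi_1} \cdots I_{\pi_r}$ with all $|\pi_i| \leqslant d$. Repetitions are allowed, and the empty product is $P_X$. An element of $F(X)$ is \emph{$d$-torsion} if a member of $J_d(X)$ kills it, and $F$ is \emph{$d$-torsion} if all its elements are. We denote by $\T_d$ the category of finitely generated $d$-torsion modules.
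\end{definition}

Subquotients of $d$-torsion modules are $d$-torsion, and $\T_{-1} = 0$. Closure under extensions is not evident; it will follow from Theorem \ref{torsion and growth}.

\begin{lemma} \label{stability}
The $d$-torsion elements of a module form a submodule. Every finitely generated module lies in some $\T_d$.
\end{lemma}

\begin{proof}
If two ideals kill $v$ and $v'$ respectively, their product kills every linear combination of $v$ and $v'$. If $I_{\pi_1} \cdots I_{\pi_r}$ kills $v$, then $I_{g^{-1}\pi_1} \cdots I_{g^{-1}\pi_r}$ kills $g^{\ast}v$, by \eqref{ideal rules} and the identity $(g^{\ast}v) \cdot w = v \cdot g_{\ast}w$. This proves the first statement. The partition of $X$ into singletons has zero diagonal ideal, so every element of $F(X)$ is $|X^{\circ}|$-torsion. The second statement follows.
\end{proof}

\subsection{Presheaves on partitioned sets}

Let $\PP$ be the category of pairs $(X, \pi)$ with $X \in \Gamma$ and $\pi$ a partition of $X$. A morphism $(Y, \sigma) \to (X, \pi)$ is a pointed map $g$ with $g^{-1}\pi = \sigma$. Let $\PP_d$ be the full subcategory of objects of rank $d$.

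Rank is monotone along morphisms. Hence a presheaf on $\PP_d$ extends by zero to $\PP$, and we always regard it in this way. For the same reason, the values in ranks at most $j$ of a presheaf $N$ on $\PP$ form a subpresheaf. This gives a filtration of $N$ whose factors are its restrictions to the categories $\PP_j$.

For a presheaf $N$ on $\PP$, define a module by
\[
(\omega N)(X) = \bigoplus_{\pi} N(X, \pi),
\]
where $g: Y \to X$ maps $N(X, \pi)$ to $N(Y, g^{-1}\pi)$. The functor $\omega$ is exact and faithful. We write $v_{\pi}$ for the \emph{components} of $v \in (\omega N)(X)$.

\begin{definition}
A presheaf $N$ on $\PP$ has \emph{degree less than $m$} if $I_{\pi}^m$ kills $N(X, \pi) \subseteq (\omega N)(X)$ for every $(X, \pi)$. It is \emph{polynomial} if this holds for some $m$ and its values are finite dimensional.
\end{definition}

Subquotients and finite direct sums of polynomial presheaves are polynomial.

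For an object $c$ of a category with finite morphism sets, let $Q_c$ be the presheaf of $k$-valued functions on $\Hom(c, -)$. Then $\Hom(N, Q_c) \cong N(c)^{\ast}$, so the $Q_c$ are injective and cogenerate. We call them the \emph{standard injectives}.

\begin{lemma} \label{finite length}
A presheaf on $\PP_d$ has finite length if and only if it is polynomial. The standard injectives on $\PP_d$ have finite length.
\end{lemma}

\begin{proof}
Let $N$ be polynomial of degree less than $m$, and let $(X, \pi) \in \PP_d$. Choose a pointed map $s: X \to X$ collapsing each block to one of its elements, and expand
\[
\id_X = \bigotimes_{x \in X^{\circ}} \big(e_{s(x)} + (e_x - e_{s(x)})\big).
\]
Modulo $I_{\pi}^m$, this is a linear combination of endomorphisms of $(X, \pi)$ that agree with $s$ outside a set of fewer than $m$ points. Each of them factors through its image, an object of $\PP_d$ with at most $d + m$ elements. So every subpresheaf of $N$ is generated by its values on the finitely many isomorphism classes of such objects. These values are finite dimensional, so $N$ has finite length.

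Next let $c = (Y, \sigma)$ and $\phi \in Q_c(X, \pi)$. Let $w = \sum \pm g_i$ be an element of the form \eqref{cube}, with $m = |Y|$ differences at the positions in $Z$. The value of $\phi \cdot w$ at a morphism $h$ with source $c$ is $\sum \pm \phi(g_i h)$. Some point of $Z$ lies outside the image of $h$, so these terms cancel in pairs. Thus $Q_c$ is polynomial. Finally, a presheaf of finite length embeds in a finite direct sum of standard injectives, so it is polynomial.
\end{proof}

\begin{lemma} \label{growth of omega}
Let $N$ be a polynomial presheaf on $\PP$ vanishing in ranks greater than $d$. Then $\omega N \in \T_d$ and $\gamma(\omega N) \leqslant d$, with equality if $N$ is nonzero in rank $d$.
\end{lemma}

\begin{proof}
The module $\omega N$ is $d$-torsion by definition. It is finitely generated because $N$ has finite length, by Lemma \ref{finite length} and the rank filtration. Using this filtration again, it suffices to show $\gamma(\omega N) = d$ for $0 \neq N \in \fl(\PP_d)$.

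Since $N$ embeds in a finite sum of standard injectives, $\dim N(X, \pi)$ is bounded by a polynomial in $|X|$. The set $[n]_+$ has at most $(d+1)^n$ partitions of rank $d$. So $\gamma(\omega N) \leqslant d$ by Lemma \ref{growth shift}.

Conversely, suppose $N(Y, \sigma) \neq 0$. There are $(d+1)^n$ partitions $\tau$ of $Y \sqcup [n]$ of rank $d$ extending $\sigma$, and $(Y, \sigma)$ is a retract of each $(Y \sqcup [n], \tau)$. Hence $\dim (\omega N)(Y \sqcup [n]) \geqslant (d+1)^n$.
\end{proof}

\subsection{Torsion and growth}

The next lemma is the only place where the Artin--Rees lemma is used.

\begin{lemma} \label{subquotient}
Every module in $\T_d$ is a subquotient of $\omega N$ for some polynomial presheaf $N$ on $\PP$ vanishing in ranks greater than $d$.
\end{lemma}

\begin{proof}
It suffices to treat a module $F$ generated by one element $v \in F(X)$. By Lemma \ref{artin rees}, $\bigcap_{|\pi| \leqslant d} I_{\pi}^m$ kills $v$ for some $m$. So $F$ is a subquotient of $\bigoplus_{|\pi| \leqslant d} P_X/I_{\pi}^m$.

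Fix $\pi$. Sorting maps $g$ according to $g^{-1}\pi$ identifies $P_X$ with $\omega(k\Hom_{\PP}(-, (X, \pi)))$. The elements \eqref{cube} are homogeneous for this decomposition. Hence $P_X/I_{\pi}^m = \omega N_{\pi}$ for a quotient $N_{\pi}$ of $k\Hom_{\PP}(-, (X, \pi))$. This presheaf vanishes in ranks greater than $|\pi|$. It has degree less than $m$, because $g_{\ast}(I_{g^{-1}\pi}^m) \subseteq I_{\pi}^m$.
\end{proof}

For a submodule $L \subseteq \omega N$, let $N_L \subseteq N$ be the subpresheaf generated by all components of all elements of $L$. Clearly $L \subseteq \omega N_L$.

\begin{proposition} \label{separation}
Let $N$ be a polynomial presheaf on $\PP$ vanishing in ranks greater than $d$, and let $L \subseteq \omega N$ be a submodule. Then $\omega N_L/L \in \T_{d-1}$.
\end{proposition}

\begin{proof}
The quotient is finitely generated by Lemma \ref{growth of omega}. It is generated by the classes of the components $v_{\pi}$ of elements $v \in L(X)$. By Lemma \ref{stability}, we need only show that each such class is $(d-1)$-torsion.

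Let $N$ have degree less than $m$. Then $I_{\pi}^m$ kills $v_{\pi}$, which settles the case $|\pi| < d$. Suppose $|\pi| = d$, and let $\rho$ run through the other partitions of $X$ of rank at most $d$. The ideal $\prod_{\rho} I_{\rho}^m$ kills $v - v_{\pi}$. Since $v \in L$, it also kills the class of $v_{\pi}$. This class is therefore killed by
\[
I_{\pi}^m + \prod_{\rho} I_{\rho}^m \supseteq \prod_{\rho} (I_{\pi}^m + I_{\rho}^m) \supseteq \prod_{\rho} I_{\pi \vee \rho}^{2m}.
\]
Each $\pi \vee \rho$ has rank less than $d$, for otherwise it would equal both $\pi$ and $\rho$.
\end{proof}

\begin{theorem} \label{torsion and growth}
A finitely generated module $F$ lies in $\T_d$ if and only if $\gamma(F) \leqslant d$. In particular, $\T_d$ is a Serre subcategory.
\end{theorem}

\begin{proof}
The only if direction follows from Lemmas \ref{subquotient} and \ref{growth of omega}. Conversely, let $\gamma(F) \leqslant d$. We know that $F \in \T_e$ for some $e$, and it suffices to show that $F \in \T_{e-1}$ whenever $e > d$.

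Write $F = L/L'$ with $L' \subseteq L \subseteq \omega N$, where $N$ is polynomial and vanishes in ranks greater than $e$. By Proposition \ref{separation} and the direction already proved, $\omega N_L/L$ has growth rate less than $e$. So does $L/L'$. Hence so does $\omega(N_L/N_{L'})$, which is a quotient of $\omega N_L/L'$. By Lemma \ref{growth of omega}, $N_L$ and $N_{L'}$ agree in rank $e$.

It follows that $\omega N_L/L'$ is generated by $\omega N_{L'}/L'$ together with components of rank less than $e$. All these elements are $(e-1)$-torsion, by Proposition \ref{separation} and polynomiality. Thus $\omega N_L/L'$ is $(e-1)$-torsion, and so is its submodule $F$.
\end{proof}

\begin{example} \label{surj example}
The class $\T_0$ consists of the $\FS^{\op}$-modules of finite total dimension. The module $k\Surj(-, [d])$ has growth rate $d$, so it lies in $\T_d$ but not in $\T_{d-1}$.
\end{example}

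\section{A characterization of saturated modules}

In this section we identify the $\T_{d-1}$-saturated objects of $\T_d$ and deduce the description of the Serre quotient. Extension groups are computed in the category of all modules.

\begin{proposition} \label{perpendicular}
Let $T \in \T_{d-1}$, and let $N$ be any presheaf on $\PP_d$. Then $\Ext^i(T, \omega N) = 0$ for all $i \geqslant 0$.
\end{proposition}

\begin{proof}
We may assume $d \geqslant 1$. We may also assume that $N$ is injective among presheaves on $\PP_d$: the general case then follows by induction on $i$, since $\omega$ is exact. We construct an exact functor $\Sigma$ and a natural transformation $\eta: \id \to \Sigma$ such that $\eta_T = 0$ and $\eta_{\omega N}$ is a split monomorphism.

\textbf{Construction.} By Lemma \ref{subquotient}, $T$ is a subquotient of $\omega N'$, where $N'$ has degree less than some $m$ and vanishes in ranks at least $d$. Let $E = \{0, 1, \ldots, d\}$ with base point $0$, and put
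\[
Z = \{(a, b, t) \mid 0 \leqslant a < b \leqslant d, \ 1 \leqslant t \leqslant m\}.
\]
Expand
\[
\delta = \bigotimes_{(a,b,t) \in Z} (e_a - e_b) = \sum_{\varepsilon} \sgn(\varepsilon)\, \varepsilon,
\]
where $\varepsilon$ runs through the maps $Z \to E$ with $\varepsilon(a,b,t) \in \{a, b\}$. The map $\varepsilon_0(a,b,t) = a$ has sign $+1$.

For a module $F$, let $(\Sigma F)(X)$ be the space of functions $\phi: \Hom_{\Gamma}(E, X) \to F(X \sqcup Z)$. A map $h: Y \to X$ acts by $(h^{\ast}\phi)(s) = (h \sqcup \id_Z)^{\ast}\phi(hs)$. The functor $\Sigma$ is exact. Define
\[
\eta_F(v)(s) = \sum_{\varepsilon} \sgn(\varepsilon) \, (\id_X, s\varepsilon)^{\ast} v = v \cdot (\id_X \otimes s_{\ast}\delta),
\]
where $(\id_X, s\varepsilon)$ is a map $X \sqcup Z \to X$. The identity
\[
(\id_X, hs\varepsilon) \circ (h \sqcup \id_Z) = h \circ (\id_Y, s\varepsilon)
\]
shows that $\eta_F$ is a homomorphism. It is natural in $F$.

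\textbf{Vanishing on $T$.} Let $v \in N'(X, \rho)$ with $|\rho| < d$, and let $s: E \to X$ be pointed. The partition $\rho$ has at most $d$ blocks, so one of them contains $s(a)$ and $s(b)$ for some $a < b$. Then $s_{\ast}\delta \in I_{\rho}^m$, and $\eta(v)(s) = 0$. So $\eta$ vanishes on $\omega N'$. As $\Sigma$ is exact, $\eta$ vanishes on the subquotient $T$.

\textbf{Splitting on $\omega N$.} Call a pointed map $s: E \to X$ a \emph{transversal} of $(X, \pi) \in \PP_d$ if it meets every block. Transversals exist, and morphisms of $\PP_d$ carry transversals to transversals. Let $\widetilde{N}(X, \pi)$ be the space of functions from the set of transversals to $N(X, \pi)$. This is a presheaf on $\PP_d$, and constant functions give a monomorphism $\Delta: N \to \widetilde{N}$. It splits because $N$ is injective.

For a transversal $s$, put $\pi_s = (\id_X, s\varepsilon_0)^{-1}\pi$, and let $\iota: (X, \pi) \to (X \sqcup Z, \pi_s)$ be the inclusion. Define $\theta: \Sigma\omega N \to \omega\widetilde{N}$ by
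\[
(\theta\phi)_{\pi}(s) = \iota^{\ast}\big(\phi(s)_{\pi_s}\big).
\]
We check that $\theta$ is a homomorphism. Take $h: Y \to X$, a partition $\sigma$ of $Y$ of rank $d$, and a transversal $s$ of $\sigma$. Let $\tau$ be a partition of $X \sqcup Z$ of rank $d$ with $(h \sqcup \id_Z)^{-1}\tau = \sigma_s$. Its restriction $\pi$ to $X$ satisfies $h^{-1}\pi = \sigma$, so $\pi$ has rank $d$. Each $z \in Z$ lies in the same block of $\tau$ as $hs\varepsilon_0(z)$, so $\tau = \pi_{hs}$. Conversely, every $\pi$ of rank $d$ with $h^{-1}\pi = \sigma$ gives such a $\tau$. Therefore
\[
(\theta h^{\ast}\phi)_{\sigma}(s) = \sum_{|\pi| = d, \ h^{-1}\pi = \sigma} h^{\ast}\iota^{\ast}\big(\phi(hs)_{\pi_{hs}}\big) = (h^{\ast}\theta\phi)_{\sigma}(s).
\]

Now let $v \in (\omega N)(X)$, and let $s$ be a transversal of $\pi$. The term $(\id_X, s\varepsilon)^{\ast}v_{\rho}$ of $\eta(v)(s)$ lies in the component indexed by $(\id_X, s\varepsilon)^{-1}\rho$. This partition equals $\pi_s$ only when $\rho = \pi$ and $\varepsilon = \varepsilon_0$. Since $(\id_X, s\varepsilon_0) \circ \iota = \id_X$, we obtain $\theta \circ \eta_{\omega N} = \omega\Delta$. Thus $\eta_{\omega N}$ is a split monomorphism.

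\textbf{Conclusion.} Let $\xi \in \Ext^i(T, \omega N)$. Applying $\eta$ to a Yoneda extension representing $\xi$, or to $\xi$ itself if $i = 0$, gives $\eta_{\omega N} \circ \xi = \Sigma(\xi) \circ \eta_T = 0$. Hence $\xi = 0$.
\end{proof}

\begin{theorem} \label{layers}
Let $d \geqslant 0$.
\begin{enumerate}
\item The functor $\omega: \fl(\PP_d) \to \T_d$ is fully faithful.
\item For each $F \in \T_d$ there are $N \in \fl(\PP_d)$ and a homomorphism $F \to \omega N$ with kernel and cokernel in $\T_{d-1}$.
\item A module in $\T_d$ is $\T_{d-1}$-saturated if and only if it is isomorphic to $\omega N$ for some $N \in \fl(\PP_d)$.
\item The functor $\omega$ induces an equivalence $\fl(\PP_d) \simeq \T_d/\T_{d-1}$.
\end{enumerate}
\end{theorem}

\begin{proof}
(1): Let $f: \omega N' \to \omega N''$ be a homomorphism. Put $N = N' \oplus N''$, and let $L \subseteq \omega N$ be the graph of $f$. By Proposition \ref{separation}, $\omega N_L/L$ lies in $\T_{d-1}$. It embeds in $\omega N/L \cong \omega N''$, so it is zero by Proposition \ref{perpendicular}. Thus $L$ contains the components of its elements. This means that $f$ preserves components, so it comes from a morphism $N' \to N''$.

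(2): Write $F = L/L'$ with $L' \subseteq L \subseteq \omega N'$ and $N'$ as in Lemma \ref{subquotient}. Let $N$ be the restriction of $N'_L/N'_{L'}$ to $\PP_d$, which has finite length by Lemma \ref{finite length}. Consider the composite
\[
L/L' \longrightarrow \omega(N'_L/N'_{L'}) \longrightarrow \omega N.
\]
The kernel of the first map is contained in $\omega N'_{L'}/L'$, and its cokernel is a quotient of $\omega N'_L/L$. Both lie in $\T_{d-1}$ by Proposition \ref{separation}. The second map is surjective, and its kernel lies in $\T_{d-1}$ by Lemma \ref{growth of omega}.

(3): The modules $\omega N$ are saturated by Proposition \ref{perpendicular}. If $F$ is saturated, the map in (2) is injective and splits. Its cokernel is then a submodule of $\omega N$ lying in $\T_{d-1}$, so it is zero.

(4): The induced functor is fully faithful by (1), (3) and \eqref{saturated hom}. It is essentially surjective by (2).
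\end{proof}

\section{The Krull filtration}

In this section we finish the proof of Theorem \ref{Theorem 1} and list the simple objects of the layers. What remains is the lower bound for the Krull dimension, which comes from merging blocks.

Let $\pi$ have rank $d \geqslant 1$. Write $\pi \lessdot \rho$ if $\rho$ is obtained from $\pi$ by merging two blocks, where for $d \geqslant 2$ we require that neither is the base block. Every such $\pi$ admits at least one $\rho$. For a presheaf $N$ on $\PP_d$, define a presheaf on $\PP_{d-1}$ by
\[
N^{\flat}(X, \rho) = \bigoplus_{\pi \lessdot \rho} N(X, \pi) \subseteq (\omega N)(X),
\]
with morphisms acting as they do on $\omega N$.

\begin{lemma} \label{merging}
Let $d \geqslant 1$, and let $F \to \omega N$ be a nonzero homomorphism, where $N$ is a presheaf on $\PP_d$. Then there is a nonzero homomorphism $F \to \omega N'$, where $N' \in \fl(\PP_{d-1})$ is a quotient of $N^{\flat}$.
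\end{lemma}

\begin{proof}
Define $j: \omega N \to \omega N^{\flat}$ by placing a copy of $v \in N(X, \pi)$ in $N^{\flat}(X, \rho)$ for every $\rho$ with $\pi \lessdot \rho$. This map is injective. To see that it is a homomorphism, take $g: Y \to X$. If the image of $g$ misses a block of $\pi$, then $g^{\ast}jv$ and $jg^{\ast}v$ are both zero. Otherwise $\rho \mapsto g^{-1}\rho$ is a bijection from the allowed mergers of $\pi$ to those of $g^{-1}\pi$, and again $g^{\ast}jv = jg^{\ast}v$.

Some element of the image of $F$ in $\omega N^{\flat}$ has a nonzero component, say in $N^{\flat}(c)$. A linear form that does not vanish on this component gives a morphism $N^{\flat} \to Q_c$. Its image $N'$ has finite length by Lemma \ref{finite length}, and $F \to \omega N'$ is nonzero.
\end{proof}

\begin{theorem} \label{krull}
The categories $\T_d$ form the Krull filtration of the category of finitely generated $\FS^{\op}$-modules. Hence the Krull dimension of such a module equals its growth rate.
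\end{theorem}

\begin{proof}
We apply Lemma \ref{criterion}. The $\T_d$ are Serre subcategories exhausting the category, by Theorem \ref{torsion and growth} and Lemma \ref{stability}. Condition (1) holds by Theorem \ref{layers}(4).

Let $F$ have level $d \geqslant 1$. The map $F \to \omega N$ of Theorem \ref{layers}(2) is nonzero. By Lemma \ref{merging}, there is a nonzero map $F \to \omega N'$ with $N' \in \fl(\PP_{d-1})$. Its image lies in $\T_{d-1}$, and by Proposition \ref{perpendicular} it does not lie in $\T_{d-2}$. This is condition (2).
\end{proof}

The following is an instance of the Clifford--Munn--Ponizovski\u{\i} classification of simple modules. We include the short argument.

\begin{lemma} \label{simples}
Simple presheaves on $\PP_d$ are parameterized by isomorphism classes of pairs $(c, V)$, where $c \in \PP_d$ and $V$ is an irreducible $k\Aut(c)$-module. The same holds for $\PP_d^{\circ}$.
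\end{lemma}

\begin{proof}
Evaluation at $c$ is a bijection from simple presheaves $S$ with $S(c) \neq 0$ to simple right $k\End(c)$-modules. Such an $S$ is generated and cogenerated by $S(c)$. So $S(c') \neq 0$ exactly when some composite $c \to c' \to c$ acts nontrivially on $S(c)$.

A noninvertible endomorphism factors through its image, which is a smaller object. Thus, if $c$ has least cardinality with $S(c) \neq 0$, then $S(c)$ is inflated from $\Aut(c)$. Conversely, if $S(c)$ is inflated from $\Aut(c)$, then $S(c') \neq 0$ exactly when $c$ is a retract of $c'$. This determines $c$ up to isomorphism.
\end{proof}

If $c \in \PP_d$ has a base block with $r+1$ elements and $d_n$ other blocks with $n$ elements, then
\[
\Aut(c) \cong \Sy_r \times \prod_{n \geqslant 1} (\Sy_n \wr \Sy_{d_n}).
\]

\begin{corollary} \label{grothendieck group}
The Grothendieck group of finitely generated $\FS^{\op}$-modules is free abelian on the classes $[\omega S]$, where $d \geqslant 0$ and $S$ runs through the simple presheaves on $\PP_d$.
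\end{corollary}

\begin{proof}
Let $\lambda: \T_d \to \fl(\PP_d)$ be the exact functor given by Theorem \ref{layers}(4). By \eqref{saturated hom} there are natural maps $u_F: F \to \omega\lambda F$, with kernel and cokernel in $\T_{d-1}$. The snake lemma shows that
\[
[F] \longmapsto \big([\ker u_F] - [\operatorname{coker} u_F], \ [\lambda F]\big)
\]
defines a homomorphism $K_0(\T_d) \to K_0(\T_{d-1}) \oplus K_0(\fl(\PP_d))$. It is inverse to the map induced by the inclusion and by $\omega$. The statement follows by induction on $d$ and passage to the union.
\end{proof}

\section{Applications}

In this section we apply Theorem \ref{layers} to projective resolutions and to sheaves for the atomic topology.

\subsection{Regularity}

For an $\FS^{\op}$-module $M$, let $H_0(M)(X)$ be the quotient of $M(X)$ by all pullbacks along nonbijective surjections, and let $H_i$ be the left derived functors of $H_0$. The \emph{regularity} $\reg M$ is the supremum of $|X| - i$ over all $X$ and $i$ with $H_i(M)(X) \neq 0$.

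Let $\FA$ be the category of all finite sets and all maps, and put $\D_{a,b} = \Gamma^a \times \FA^b$. The \emph{size} of an object of $\D_{a,b}$ or of $\FS$ is its total number of elements. Call a presheaf on one of these categories \emph{linear} if, for some constant $c$, it has a projective resolution whose $i$-th term is generated in sizes at most $i+c$.

We use three formal properties.
\begin{itemize}
\item If two terms of a short exact sequence are linear, so is the third. This follows from the horseshoe lemma and mapping cones. For the kernel, one shifts the cone and splits off its last term.
\item External tensor products of linear presheaves are linear.
\item An $\FS^{\op}$-module is linear if and only if its regularity is finite. Indeed, if $\reg M \leqslant c$, then $M$ is a quotient of a projective module generated in degrees at most $c$, and the kernel has regularity at most $c+1$. The converse is clear.
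\end{itemize}
By \eqref{projectives}, a module $F$ is linear if and only if $\ce F$ is.

The first lemma is the well known Koszul property of $\FS$.

\begin{lemma} \label{koszul}
Modules of finite length are linear.
\end{lemma}

\begin{proof}
Let $\hat{0}$ be the partition of a finite set $X$ into singletons. For an $\FS^{\op}$-module $M$, consider the complex
\[
C_i(M) = \bigoplus_{\hat{0} = \pi_0 < \pi_1 < \cdots < \pi_i} M(X/\pi_i).
\]
Its differential is the alternating sum of the maps omitting $\pi_j$ for $1 \leqslant j \leqslant i$, where the last of these is a pullback. The complex is exact in $M$, and its zeroth homology is $H_0(M)(X)$. For $M = k\Surj(-, Y)$ it is the direct sum, over $f: X \twoheadrightarrow Y$, of the shifted augmented chain complexes of the intervals $(\hat{0}, \ker f]$. These have no homology in positive degrees. So $C_{\bullet}(M)$ computes $H_{\bullet}(M)(X)$.

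A simple $\FS^{\op}$-module $M$ is concentrated in one degree $n$. For $|X| > n$ we then have
\[
H_i(M)(X) \cong \bigoplus_{\pi} \widetilde{H}_{i-2}\big((\hat{0}, \pi); k\big) \otimes M(X/\pi),
\]
the sum being over partitions with $n$ blocks. The interval $[\hat{0}, \pi]$ is a geometric lattice of rank $|X| - n$. By Folkman's theorem \cite{Fol}, the proper part of a geometric lattice of rank $r$ has reduced homology only in degree $r-2$. Hence $\reg M \leqslant n$.
\end{proof}

Call a presheaf on $\D_{a,b}$ \emph{finite} if it is a subquotient of a finite direct sum of standard injectives.

\begin{lemma} \label{finite linear}
Finite presheaves on $\D_{a,b}$ are linear.
\end{lemma}

\begin{proof}
We induct on $b$, for all $a$ at once. The standard injectives on $\Gamma = \PP_0$ have finite length. Simple modules correspond under $\ce$ to irreducible representations of symmetric groups, so they are absolutely simple, and their external tensor products are simple. Hence a finite presheaf on $\Gamma^a$ has a finite filtration by such products. For $b = 0$ the claim thus follows from Lemma \ref{koszul}.

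Let $b \geqslant 1$, and denote by $X$ a chosen variable in $\FA$. A finite presheaf supported at $X = \varnothing$ is linear. Indeed, it is the extension by zero of a finite presheaf on $\D_{a,b-1}$, and this extension is exact and preserves representable presheaves.

Let $u: \D_{a+1,b-1} \to \D_{a,b}$ forget the base point in the chosen variable, and let $\ell$ be its left adjoint $X \mapsto X_+$. The restriction functors $u^{\ast}$ and $\ell^{\ast}$ are exact. Both preserve finite presheaves, because $u^{\ast}Q_c = Q_{\ell c}$ and, in the chosen variable,
\[
\ell^{\ast}Q_{Y_+} \cong \bigoplus_{U \subseteq Y} Q_U.
\]
Moreover, $\ell^{\ast}$ sends the presheaf represented by $c$ to the one represented by $uc$, which has the same size. So if $N$ is finite, then $\ell^{\ast}u^{\ast}N$ is finite, and it is linear by induction.

The inclusion $X \subseteq X_+$ gives a morphism $\ell^{\ast}u^{\ast}N \to N$, which is split surjective at each nonempty $X$. Let $KN$ be its kernel, again a finite presheaf. The cokernel is finite and supported at $X = \varnothing$. Hence $N$ is linear if $KN$ is.

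After restriction to nonempty $X$, the functor $K$ is exact and depends only on the restriction of $N$. In the chosen variable one has $KQ_Y \cong \bigoplus_{U \subsetneq Y} Q_U$. Therefore $K^rN$ is supported at $X = \varnothing$ for $r \gg 0$. It is then linear, and so is $N$.
\end{proof}

\begin{theorem} \label{regularity}
Every finitely generated $\FS^{\op}$-module has finite regularity.
\end{theorem}

\begin{proof}
By Theorem \ref{layers}(2) and induction on $d$, it suffices to treat $\omega N$ with $N \in \fl(\PP_d)$. Let $E = \{0, \ldots, d\}$ with base point $0$. Taking fibers identifies the slice category $\Gamma/E$ with $\D_{1,d}$.

Define a presheaf on $\Gamma/E$ by $N^E(X, f) = N(X, \ker f)$, where $\ker f$ is the partition into nonempty fibers. Its value is zero unless $f$ is surjective. If $N = Q_{(Y, \sigma)}$, then $N^E$ is the sum of the $Q_{(Y, f)}$ with $\ker f = \sigma$. Hence $N^E$ is finite for every $N \in \fl(\PP_d)$, and it is linear by Lemma \ref{finite linear}.

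Summation over all $f: X \to E$ is an exact functor from presheaves on $\Gamma/E$ to modules. It sends the presheaf represented by $(X, f)$ to $P_X$. So the module
\[
F(X) = \bigoplus_{f: X \to E} N^E(X, f)
\]
is linear.

The group $\Sy_d = \Aut(E)$ acts on $F$. Each $F(X)$ is a free $k\Sy_d$-module, and the module of coinvariants is $\omega N$. Tensoring $F$ with a free resolution of the trivial $k\Sy_d$-module therefore resolves $\omega N$ by direct sums of copies of $F$. The hyperhomology spectral sequence gives $\reg(\ce \omega N) \leqslant \reg(\ce F) < \infty$.
\end{proof}

\begin{remark}
The proof uses Lemma \ref{artin rees}, which is not effective. It gives no bound on the regularity in terms of the degrees of generators and relations.
\end{remark}

\subsection{Representations of the homeomorphism group of the Cantor set}

Let $C$ be the Cantor set, $G$ its homeomorphism group, and $B$ its algebra of clopen subsets. A $kG$-module is \emph{discrete} if each vector is fixed by the pointwise stabilizer of a finite subset of $B$.

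The $G$-sets $\Surj(C, X)$ of continuous surjections onto nonempty finite sets form an orbit category equivalent to the nonempty part of $\FS$. By \cite[III.9]{MM} and \cite[Example D3.4.12]{Jo}, discrete $kG$-modules are the sheaves of vector spaces on this category for the atomic topology $J_a$. By \cite[Corollary 1.2]{DLL} (see also \cite{DLLX}), these sheaves form the Serre quotient of presheaves by $J_a$-torsion presheaves. Here an element is $J_a$-torsion if its pullback along some surjection vanishes. The quotient functor sends $k\Surj(-, X)$ to $k\Surj(C, X)$.

Let $\U_0$ be the category of finitely generated $\FS^{\op}$-modules whose restriction to nonempty sets is $J_a$-torsion. It contains $\T_0$. By Theorem \ref{quoted}(2), finitely generated discrete $kG$-modules are noetherian, and their category is the quotient of the category of finitely generated modules by $\U_0$.

Splitting off the base block gives an equivalence $\PP_d \simeq \Gamma \times \PP_d^{\circ}$. Call a presheaf $N$ on $\PP_d$ \emph{constant} if it is pulled back from $\PP_d^{\circ}$, and \emph{reduced} if $N(\ast, -) = 0$. Since $\ast$ is a zero object of $\Gamma$, there is a natural decomposition
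\[
N = N^{\mathrm{con}} \oplus N^{\mathrm{red}}
\]
into presheaves of these two types. Each type is closed under subquotients. We identify $\fl(\PP_d^{\circ})$ with the constant presheaves of finite length.

\begin{lemma} \label{atomic}
Let $d \geqslant 1$ and $N \in \fl(\PP_d)$. If $N$ is reduced, then $\omega N \in \U_0$. If $N$ is constant, then $\omega N$ has no nonzero submodule in $\U_0$.
\end{lemma}

\begin{proof}
For a partition $\pi$ of $X_+$, let $R_{\pi} \subseteq X$ be the base block with $\ast$ removed. Then $(\ce \omega N)(X)$ is the direct sum over $\pi$ of the spaces
\[
N(X_+, \pi) \Big/ \sum_{x \in R_{\pi}} r_x^{\ast} N\big((X \setminus x)_+, \pi|_{(X \setminus x)_+}\big).
\]

Suppose $N$ is constant. Then only the summands with $R_{\pi} = \varnothing$ survive, and $(\ce \omega N)(\varnothing) = 0$. A surjection pulls distinct partitions back to distinct partitions. It is injective on each surviving summand, because it has a section. So there are no nonzero $J_a$-torsion elements.

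Suppose $N$ is reduced, of degree less than $m$. The summands with $R_{\pi} = \varnothing$ vanish. So do those with $|R_{\pi}| \geqslant m$. Indeed, in that case every $v \in N(X_+, \pi)$ is killed by
\[
\bigotimes_{x \in R_{\pi}} (e_x - e_{\ast}) \otimes \bigotimes_{x \in X \setminus R_{\pi}} e_x,
\]
and this expresses $v$ through pullbacks along the maps $r_x$ with $x \in R_{\pi}$. Pulling back along $X \times [m] \to X$ multiplies $|R_{\pi}|$ by $m$, so it annihilates $(\ce \omega N)(X)$.
\end{proof}

\begin{remark}
By this lemma and Theorem \ref{krull}, there are $J_a$-torsion $\FS^{\op}$-modules of every finite Krull dimension. This contrasts with $\FI$, where finitely generated torsion modules have finite length. It explains why the atomic topology does not suffice to describe the Krull filtration here.
\end{remark}

For $d \geqslant 1$, let $\U_d$ be the category of modules having a finite filtration with factors in $\T_d$ or $\U_0$. It is a Serre subcategory.

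\begin{theorem} \label{cantor}
For $d \geqslant 1$, the category $\U_d/\U_0$ consists of the finitely generated discrete $kG$-modules of Krull dimension at most $d-1$, and $\omega$ induces an equivalence $\fl(\PP_d^{\circ}) \simeq \U_d/\U_{d-1}$. Moreover:
\begin{enumerate}
\item the irreducible discrete $kG$-modules are parameterized by the pairs $(n, V)$ with $n \geqslant 1$ and $V$ an irreducible $k\Sy_n$-module;
\item $k\Surj(C, [d])$ has Krull dimension $d-1$, and $k[B^n]$ has Krull dimension $2^n - 1$.
\end{enumerate}
\end{theorem}

\begin{proof}
Proposition \ref{perpendicular} and Lemma \ref{atomic} give the following fact, for every $e \geqslant 1$:
\begin{center}
$(\dag)$ \ if $N \in \fl(\PP_e^{\circ})$, then $\omega N$ has no nonzero submodule in $\U_{e-1}$.
\end{center}

We first show that each $F \in \U_d$ has a submodule $F' \in \T_d$ with $F/F' \in \U_0$. Suppose $F \in \T_e$ with $e > d$. Theorem \ref{layers}(2) gives a map $F \to \omega N^{\mathrm{con}} \oplus \omega N^{\mathrm{red}}$ with kernel in $\T_{e-1}$. Its first component is zero by $(\dag)$, so its image lies in $\U_0$. Replace $F$ by the kernel and repeat.

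Applying Theorem \ref{layers}(2) to $F'$ and discarding the reduced part, we see that $\fl(\PP_d^{\circ}) \to \U_d/\U_{d-1}$ is essentially surjective.

Now let $N, N' \in \fl(\PP_d^{\circ})$. By $(\dag)$, the morphisms from $\omega N$ to $\omega N'$ in the quotient form the colimit of the spaces $\Hom(L, \omega N')$, over submodules $L \subseteq \omega N$ with $\omega N/L \in \U_{d-1}$. For such an $L$, the module $\omega(N/N_L)$ lies in $\U_{d-1}$, so $N_L = N$ by $(\dag)$. Then $\omega N/L \in \T_{d-1}$ by Proposition \ref{separation}. Proposition \ref{perpendicular} and Theorem \ref{layers}(1) give
\[
\Hom(L, \omega N') \cong \Hom(\omega N, \omega N') \cong \Hom(N, N').
\]
This proves the equivalence.

Next we apply Lemma \ref{criterion} to $\A_{d-1} = \U_d/\U_0$. Condition (1) has just been shown. Take an object of $\U_d$ outside $\U_{d-1}$, with $d \geqslant 2$. Modulo $\U_0$ it is isomorphic to some $F \in \T_d$, and $F$ has a nonzero map to $\omega N$ with $N$ constant. Since $d \geqslant 2$, the mergers defining $N^{\flat}$ do not involve the base block, so $N^{\flat}$ is constant. Lemma \ref{merging} then gives a nonzero map $F \to \omega N'$ with $N' \in \fl(\PP_{d-1}^{\circ})$. Its image lies in $\U_{d-1}$, and by $(\dag)$ it does not lie in $\U_{d-2}$. This is condition (2).

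For $d = 1$, we find that discrete $kG$-modules of finite length are equivalent to presheaves of finite length on $\PP_1^{\circ}$, the category of nonempty finite sets and all maps. So (1) follows from Lemma \ref{simples}.

For (2), the module $k\Surj(-, [d])$ lies in $\T_d$ and has no nonzero submodule in $\U_0$. It equals $\ce \omega N$, where $N$ is the constant presheaf whose value on an object of $\PP_d^{\circ}$ has as basis the bijections from its set of blocks to $[d]$. This $N$ is polynomial, so by $(\dag)$ the module does not lie in $\U_{d-1}$. Finally, $B^n$ is the set of continuous maps $C \to \{0,1\}^n$. Hence $k[B^n]$ is the direct sum of the modules $k\Surj(C, U)$ over the nonempty subsets $U \subseteq \{0,1\}^n$.
\end{proof}

\begin{example}
For $n = 1$ the lower bound in (2) can be seen directly. Let $A$ be the space of locally constant functions $C \to k$, and let $L_m$ be the kernel of
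\[
k[B] \longrightarrow \bigoplus_{j < m} A^{\otimes j}, \qquad U \longmapsto (1_U^{\otimes j})_j.
\]
On a subalgebra of $B$ with $r$ atoms, the source has dimension $2^r$, while the dimension of the image is bounded by a polynomial in $r$. So each $L_m$ is nonzero. On the other hand, $\bigcap_m L_m = 0$, because every function on a finite subalgebra is a polynomial in finitely many evaluations $U \mapsto 1_U(x)$. Thus $k[B]$ has infinite length. Theorem \ref{cantor} adds that in any descending chain of submodules of $k[B]$, all but finitely many factors have finite length.
\end{example}

\end{document}
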